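\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Two-Dimensional Vortex Lattice Ordering at Nonzero Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a two-dimensional Ginzburg-Landau superconductor in the lowest
Landau level has a thermodynamic phase transition once a suitable, arbitrarily
weak, twelvefold anisotropy is added to its quartic term. At low temperature
the superfluid density has long-range orientational order, with an order
parameter close to that of a perfect Abrikosov lattice. Above the mean-field
critical temperature it has none. Continuous translation symmetry is retained
and no kind of defect is excluded. The main step is a free-energy inequality
obtained by reassembling ordered patches cut from independent samples. The
order of the thermal transition, and the exactly isotropic case, remain open.
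\end{abstract}
\maketitle

Close to its upper critical field a type II film is described by an order
parameter in the lowest Landau level (LLL) of the Cooper pairs. Mean-field
theory predicts that below a temperature $T_c^{MF}$ its zeros form a
lattice~\cite{abr}. The triangular lattice has recently been shown to minimize
the energy among all periodic LLL fields~\cite{dfs,cheng}, by means of a new
sharp Fourier bound~\cite{oai} of Cohn-Kumar type~\cite{ck}. These are
ground-state results. They do not say whether any order survives thermal
fluctuations, which are strong because all LLL modes become soft together.

That question has mainly been studied by simulation, with conflicting answers.
Hu and MacDonald~\cite{hm} found a first-order melting transition with a latent
heat near $0.38k_BT$ per vortex (see also Refs.~\cite{tx,kn}). Later studies
reported continuous melting~\cite{imb} and, with about a thousand vortices,
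two continuous transitions~\cite{wm}. Simulations on a sphere were read as
showing no transition at all~\cite{om}. We know of no proof that a
translationally invariant two-dimensional LLL model orders at nonzero
temperature. The rigorous results on orientational order in
Refs.~\cite{hmr,aum,gt} start from a reference lattice, which is not available
here. In this letter we give such a proof, in the thermodynamic limit, for
films whose quartic term has a weak anisotropy. Anisotropic quartic terms
were used by Yeo and Moore~\cite{ym} to model the host crystal.

We take one flux quantum per unit area and use the symmetric gauge, in which
LLL fields are entire functions of $r_1+ir_2$ multiplied by $e^{-\pi|r|^2/2}$.
With $v\wedge r=v_1r_2-v_2r_1$, the magnetic translations are
\begin{equation}
(T_v\Psi)(r)=e^{i\pi v\wedge r}\Psi(r-v),\qquad
T_vT_{v'}=e^{i\pi v\wedge v'}T_{v+v'} .
\end{equation}
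The sample is a square of side $L\in4\mathbb Z$ with $T_{Ln}\Psi=\Psi$ for
$n\in\mathbb Z^2$. It holds $N=L^2$ vortices. We write $[x]=1+|x|$.

As in Ref.~\cite{hm}, we work with the superfluid density stripped of its form
factor. For $k\in\mathbb Z^2/L$ let
\begin{equation}
\Delta(k)=\frac{(\Psi,T_k\Psi)}{N}
=\frac{e^{\pi|k|^2/2}}{N}\int d^2r\,|\Psi|^2e^{2\pi ik\wedge r}.
\label{delta}
\end{equation}
For a bounded LLL field on the whole plane, $\Delta(k)$ will mean the tempered
distribution $(\Psi,T_k\Psi)$. It is again $e^{\pi|k|^2/2}$ times the
transform of $|\Psi|^2$, and for a periodic field it consists of point masses
with the weights (\ref{delta}). Call $q(k)$ \emph{regular} if it is $C^{100}$
and $[k]^{100}\partial^\alpha q$ is bounded for $|\alpha|\le100$, and put
\begin{equation}
D_q(r)=\int d^2k\,q(k)\Delta(k)e^{2\pi ir\wedge k}.
\end{equation}
This is a quadratic form in $\Psi$. For $r=0$ its kernel between coherent
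states at $r'$ and $r''$ has modulus
$|\int d^2k\,q(k)\exp(i\pi k\wedge(r'+r'')-\pi|r'-r''-k|^2/2)|$.
Integrating by parts and translating, we see that the kernel of $D_q(r)$ is
bounded by $C[r'-r]^{-50}[r''-r]^{-50}$.

The sum rule of Ref.~\cite{hm} belongs to a family of identities known in radar
theory~\cite{suss}:
\begin{equation}
\Phi(P,z)\equiv\Delta(P/2+z)\Delta(P/2-z)
=\int d^2z'\,e^{2\pi iz\wedge z'}\Phi(P,z').
\label{dual}
\end{equation}
For decaying $\Psi$, insert $f_{1,2}=T_{P/2\pm z}^\dagger\Psi$ in Moyal's
relation $(f_1,\Psi)(f_2,\Psi)=\int d^2k\,(f_1,T_k\Psi)(f_2,T_{-k}\Psi)$.
For bounded $\Psi$, cut $\Psi$ off outside a large disc, project on the LLL,
and pass to the limit using the kernel bound. On the torus the slice $P=0$
gives $\sum_kf(k)|\Delta(k)|^2=\sum_k\hat f(k)|\Delta(k)|^2$ for every radial
Schwartz function $f$.

The statistical weight is $e^{-E/\tau}$, where
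\begin{equation}
E=N\Big\{\mp\Delta(0)+\frac12\sum_k
\big(e^{-\pi|k|^2}+w(k)+u(k)\big)|\Delta(k)|^2\Big\}
\label{energy}
\end{equation}
and the upper sign applies for $T<T_c^{MF}$. For $w=u=0$ this is
$\int(\mp|\Psi|^2+\frac12|\Psi|^4)$, the model of Ref.~\cite{hm} with
$\tau=1/(2g^2)$.

Let $a^2=2/\sqrt3$, and let $\Lambda_\pm$ be the unit-density triangular
lattices with a nearest-neighbor vector, of length $a$, at angle $\pm15^\circ$.
A $90^\circ$ rotation exchanges them. We call the anisotropy $w$
\emph{admissible} if it is a finite sum of squares of real Schwartz functions,
is invariant under $90^\circ$ rotation, vanishes at the nonzero points of
$\Lambda_+\cup\Lambda_-$, and has no other zero on the circle $|k|=a$. Any
positive multiple of an admissible kernel is admissible. The kernel $u$ is a
further real perturbation, of either sign, with $90^\circ$ symmetry. Its size
is $\|u\|=\max_{|\alpha|\le100}\sup_k[k]^{200}|\partial^\alpha u|$.

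One example is the crystal field $w=\varepsilon\chi(|k|)^2\cos^26\varphi_k$.
Here $\varphi_k$ is the polar angle, and $\chi$ is real and smooth, supported in
$(a/2,3a/2)$, with $\chi(a)=1$. A second example is a repulsion of finite
range. Let $I^\pm_\alpha$, $\alpha=1,2,3$, be the indicator functions of the
three rhombic unit cells of $\Lambda_\pm$, centered at the origin. Add to the
isotropic energy
\begin{equation}
\frac\varepsilon2\sum_{\alpha,\alpha'}\int d^2r\,
\big(I^+_\alpha*I^-_{\alpha'}*|\Psi|^2\big)^2,\qquad\varepsilon>0.
\label{rep}
\end{equation}
Then $w=\varepsilon e^{-\pi|k|^2}\Pi_+\Pi_-$, where
$\Pi_\pm=\sum_{\alpha<\alpha'}{\rm sinc}^2(\pi y_\alpha)\,
{\rm sinc}^2(\pi y_{\alpha'})$. Here $y_\alpha=k\wedge a_\alpha$, and the
$a_\alpha$ are three shortest vectors of $\Lambda_\pm$ with zero sum. The
function $\Pi_\pm$ vanishes exactly when two of the $y_\alpha$ are nonzero
integers, that is, on $\Lambda_\pm\setminus\{0\}$.

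Let $\beta_A=\sum_{k\in\Lambda_+}e^{-\pi|k|^2}=1.1595\ldots$ and
$\beta_w=\beta_A+w(0)$. We measure orientational order by the sixfold
modulation of the first Bragg ring,
\begin{equation}
M=\frac{\beta_w^2}{6}\sum_k\chi(|k|)^2\sin(6\varphi_k)\,|\Delta(k)|^2 .
\end{equation}
It equals $\pm1$ in the mean-field states with lattices $\Lambda_\pm$. It is odd
under $90^\circ$ rotation, so its distribution is symmetric.

\medskip\noindent
\textbf{Theorem.} \emph{(a) Let $w$ be admissible and $T<T_c^{MF}$. There is an
integer $L_0$ with the following property. For every $\epsilon>0$ there is
$\tau_0>0$ such that, for $\tau<\tau_0$ and $\|u\|<\tau_0$,}
\begin{equation}
\limsup_{L\to\infty,\ L\in L_0\mathbb Z}\big\langle\,\big||M|-1\big|\,\big\rangle
\le\epsilon .
\end{equation}
\emph{(b) For the interaction (\ref{rep}) with any $\varepsilon>0$, $u=0$, and any
$T>T_c^{MF}$, we have $\langle M^2\rangle=O(1/N)$.}
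\medskip

Thus the film with the interaction (\ref{rep}) has a phase transition however
small $\varepsilon$ is. The freedom in $u$ shows that the ordered phase exists
for an open set of quartic terms having the isotropic one on its boundary.

We first prove (a). Constants $C$ depend only on $w$ and on auxiliary functions
that are fixed once. The input from Ref.~\cite{oai}, a computer-assisted
result, is a real radial Schwartz function $f$ with
\begin{equation}
f\le e^{-\pi|k|^2},\qquad \hat f\ge0,
\label{cert}
\end{equation}
and equality in both at the nonzero points of $\Lambda_+$. Cheng
(Ref.~\cite{cheng}, Proposition 4.3) deduces from the estimates of
Ref.~\cite{oai} that equality can hold only when $|k|^2/a^2$ is a positive
integer. We use this refinement only to locate the zeros of $h+w$ below, so it
is not needed for the interaction (\ref{rep}).

Following Refs.~\cite{dfs,cheng}, set $h=e^{-\pi|k|^2}-f+\hat f\ge0$. Poisson
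summation gives $h(0)=\beta_A$, and Eq.~(\ref{dual}) lets us replace
$e^{-\pi|k|^2}$ by $h$ in Eq.~(\ref{energy}). Next, a nonnegative $C^{2m}$
function on an interval is a sum of two squares of $C^m$
functions~\cite{bony}. Regard $(1+|k|^2)^{200}h$ as a function of
$|k|^2/(1+|k|^2)$. It extends to a smooth nonnegative function on a neighborhood
of $[0,1]$. Hence $h+w=2\sum_\alpha q_\alpha^2$, with finitely many real regular
$q_\alpha$, and
\begin{equation}
E+\frac N{2\beta_w}=\sum_\alpha\int d^2r\,
\Big|D_{q_\alpha}(r)-\frac{q_\alpha(0)}{\beta_w}\Big|^2
+\frac N2\sum_ku(k)|\Delta(k)|^2 .
\label{sos}
\end{equation}

Let $\Psi_\pm$ be Abrikosov's function for $\Lambda_\pm$ with mean density
$1/\beta_w$, and let ${\cal G}_\pm=\{e^{i\theta}T_v\Psi_\pm\}$. These
\emph{ground states} annihilate the integrands in Eq.~(\ref{sos}). We need the
converse without any assumption of periodicity. The periodic case is due to
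Cheng~\cite{cheng}, who also exploits the integrality of the shells.

\medskip\noindent
\textbf{Lemma 1.} \emph{A bounded LLL field on the plane with
$D_{q_\alpha}\equiv q_\alpha(0)/\beta_w$ for all $\alpha$ belongs to
${\cal G}_+\cup{\cal G}_-$.}

\emph{Proof.} The distribution $\Delta-\delta_0/\beta_w$ is supported where
$h+w=0$. The support $\Sigma$ of $\Delta$ therefore consists of the origin and
of points on the circles $|k|^2/a^2\in\mathbb N$. A circle is a set of spectral
synthesis~\cite{herz}: a bounded function with spectrum on it satisfies the
corresponding Helmholtz equation. Hence $e^{2\pi i|k|^2/a^2}\Delta=\Delta$.
Applying this to both factors of $\Phi$ gives
$e^{2\pi i\sqrt3P\cdot z}\Phi=\Phi$. By Eq.~(\ref{dual}), $\Phi$ is then
invariant under $z\to z\pm\sqrt3JP$, where $J$ is the $90^\circ$ rotation.

It follows that $k'\pm\sqrt3J(k+k')\in\Sigma$ whenever $k,k'\in\Sigma$. Write
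$|k|^2=a^2n$, $|k'|^2=a^2n'$, $t=\sqrt3\,k\cdot k'$ and $s=k\wedge k'$. The
squared lengths of the two new points, divided by $a^2$, are
$n'+3(n+n'+t)\pm3s$. So $6t$ and $6s$ are integers. They satisfy
\[
(6t)^2+3(6s)^2=144\,nn' .
\]
Reduction modulo 9 shows that $3$ divides $6s$, and reduction modulo 8 shows
that $6s$ is even. Thus $k\wedge k'\in\mathbb Z$. In particular $\Sigma$ is
discrete, and since $|\Psi|^2$ is bounded, $\Delta$ is a sum of point masses.

Let $\Lambda=\{v:v\wedge k\in\mathbb Z\text{ for all }k\in\Sigma\}$, which
contains $\Sigma$. For $v\in\Lambda$ we have $|T_v\Psi|=|\Psi|$, so analyticity
makes $T_v\Psi$ a multiple of $\Psi$. Then $\Delta(k+v)$ equals $\Delta(k)$ up
to a phase, and $v\in\Sigma$. Hence $\Sigma=\Lambda$ is a self-dual lattice. It
has unit density and no nonzero vector shorter than $a$, so it is triangular.
Since $w$ vanishes on its first shell, it is $\Lambda_+$ or $\Lambda_-$. With
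one flux quantum per cell, the joint eigenfunctions of the $T_v$, $v\in\Lambda$,
are the multiples of translates of Abrikosov's function. $\square$
\medskip

To discuss entropy we need local variables. There is a rapidly decaying LLL
function $\psi$ such that $\{T_j\psi\}_{j\in\mathbb Z^2/2}$ is a Parseval
frame~\cite{dgm}. The map $A:\Psi\mapsto((T_j\psi,\Psi))_j$ is then an isometry,
and by unfolding it is also one on the torus. For an arbitrary periodic
sequence $\phi_j$ put $\Psi=A^\dagger\phi$ and $\phi^\perp=\phi-A\Psi$, and let
\[
H(\phi)=E(\Psi)+\frac N{2\beta_w}+\sum_j|\phi^\perp_j|^4 .
\]
Under the weight $e^{-H/\tau}d\phi$ the two orthogonal components are
independent, and $\Psi$ has its original distribution. We identify a ground
state $\Psi$ with the sequence $A\Psi$.

Divide the sample into $\Omega=N/16$ \emph{cells} of side 4. From now on
$x,y$ label cells, $\phi_x\in\mathbb C^{64}$, and distances are measured in
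cell units in the maximum norm. Fields on the torus are extended periodically.
We have an ordinary translation-invariant spin system
\[
H=\sum_x(e_x+u_x),\qquad M=\Omega^{-1}\sum_xm_x .
\]
Here $e_x\ge0$ is the contribution of cell $x$ to the integrals in
Eq.~(\ref{sos}) and to $\sum|\phi_j^\perp|^4$. The term $u_x$ is the cell
integral of $\frac12{\rm Re}\,D_{u/q}\overline{D_q}$, with
$q=(1+|k|^2)^{-50}$. The term $m_x$ is the cell average of
$(\beta_w^2/6)\,{\rm Re}\,D_{\chi\sin6\varphi}\overline{D_\chi}$. Define
\[
\bar e_x=\sum_y[x-y]^{-5}e_y,\quad
\nu_x=\sup_y\frac{1+|\phi_y|}{[x-y]^{5}},\quad
d_x(\phi,\phi')=\sup_y\frac{|\phi_y-\phi'_y|}{[x-y]^{30}} .
\]
The kernel bound gives, for any ground state $\xi$,
\begin{align}
&e_x\le C\nu_x^4,\qquad
|e_x(\phi)-e_x(\phi')|\le C\big(\nu_x(\phi)+\nu_x(\phi')\big)^3d_x(\phi,\phi'),
\label{lip}\\
&e_x(\phi)\le C\nu_x(\phi)^2\,d_x(\phi,\xi)^2 .
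\label{quad}
\end{align}
The bounds (\ref{lip}) also hold for $|m_x|$ and $|u_x|/\|u\|$ and for the
corresponding differences.

The local energy also controls the field. For periodic $\phi$,
\begin{equation}
\bar e_y\le[x-y]^5\bar e_x,\qquad \nu_x^4\le C(1+\bar e_x).
\label{apr}
\end{equation}
The first inequality is immediate. For the second, choose a radial Schwartz
function $\kappa\ge0$, positive on the unit disc, whose transform is supported
in $|k|\le a/2$. There $\sum q_\alpha^2>0$. So $\kappa*|\Psi|^2$ is a constant
plus convolutions of the functions $D_{q_\alpha}-q_\alpha(0)/\beta_w$ with
kernels decaying as $[r]^{-100}$. Analyticity gives
$|\Psi|^2\le C\kappa*|\Psi|^2$, and the Schwarz inequality then gives
$|\Psi|^4\le C(1+\bar e_x)$ in cell $x$. Since $\psi$ decays rapidly and
$|\phi^\perp_x|^4\le Ce_x$, the claim follows.

We can now relate low energy to local order.

\smallskip\noindent
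(C) \emph{For any $\delta_1>0$ and $\rho$ there is $e_*>0$ such that, if
$\bar e_x\le e_*$, then $\phi$ is within $\delta_1$ of a single ground state on
all cells within distance $\rho$ of $x$.}
\smallskip

\noindent
Indeed, by Eq.~(\ref{apr}) any sequence of fields with $\bar e_x\to0$ has a
subsequence converging pointwise to a bounded field. By Eq.~(\ref{lip}) the
limit has $e_y=0$ for all $y$, and Lemma 1 applies.

In ${\cal G}_\pm$ we have $D_{\chi\sin6\varphi}=\pm D_\chi$. So $\pm m_x$ has a
positive lower bound there, and its averages over large squares tend to 1
uniformly. Define the spin $\sigma_x={\rm sgn}\,m_x$; almost surely $m_x\ne0$.
By (C) and Eq.~(\ref{lip}),
\begin{equation}
\sigma_x\ne\sigma_y\text{ for neighbors }x,y\quad\Longrightarrow\quad
\bar e_x\ge1/C .
\label{wall}
\end{equation}

Let $S$ denote entropy, differential for continuous variables. The free energy
$F=\langle H\rangle-\tau S(\phi)$ is the minimum of this expression over all
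distributions. As a trial distribution take a ground state on the square,
repeated periodically, plus independent uniform noise of size $\tau$. The
Gaussian bound on entropy and Eq.~(\ref{apr}) give
$S(\phi)\le C\Omega(1+\langle\bar e_x\rangle)$. Therefore, for small $\tau$ and
$\|u\|$,
\begin{equation}
F/\Omega\le C\vartheta,\qquad\langle\bar e_x\rangle\le C\vartheta,\qquad
\vartheta\equiv\tau\ln(1/\tau)+\|u\|+1/L .
\label{small}
\end{equation}

A small density of domain walls does not by itself imply order. The usual
argument of Peierls~\cite{pei} would flip a domain, but our symmetry is a
rotation and would change the domain's shape. We shall instead discard the
large walls and glue together patches of equal orientation. This is cheap
because the continuous symmetries allow wide, soft seams.

\medskip\noindent
\textbf{Lemma 2.} \emph{For every $\delta>0$ there is $W$ with the following
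property. Let $\xi,\xi'$ both belong to ${\cal G}_+$, or both to ${\cal G}_-$,
and take any horizontal or vertical grid line. There is a field $\Xi$, bounded
by $C$, which equals $\xi$ on one side and $\xi'$ on the other beyond distance
$W$. The sum of $e_x(\Xi)$ over any stretch of length $\ell\ge W$ along the line
is at most $\delta\ell$.}

\emph{Proof.} Take the line vertical and $\xi,\xi'\in{\cal G}_+$; the other
cases are identical. For a ground state $\Psi$,
\[
(AT_v\Psi)_j=e^{2\pi iv\wedge j}\zeta_j(v),\qquad
\zeta_j(v)=(T_jT_{-v}\psi,\Psi).
\]
The function $\zeta_j$ is bounded and is Lipschitz along each axis, uniformly in
$j$ and $\Psi$. The projection of $\Lambda_+$ on either axis is dense, because
$\cot15^\circ=2+\sqrt3$ is irrational. Given a large $Q$, we can therefore write
$\xi'=e^{i\theta}T_{(0,v_2)}\xi''$ with $\xi''=T_{(v_1,0)}\xi$. Here
$|v_1|\le Q^{-2}$, and $|v_2|\le V$ with $V$ depending only on $Q$.

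On $0\le j_1\le Q$ set $\Xi_j=e^{i\theta_1(j_2)j_1/Q}\xi_j$, where
$\theta_1\in[0,2\pi)$ is $2\pi v_1j_2$ modulo $2\pi$. This joins $\xi$ to
$\xi''$ up to an error $O(Q^{-2})$. Away from the jumps of $\theta_1$, the
distance $d_x$ to a ground state is $O(1/Q)$. The jumps are at least $Q^2$
apart, and each costs $O(Q)$. By Eq.~(\ref{quad}), a stretch of length
$\ell\ge Q^2$ costs $O(\ell/Q)$.

On the adjacent strip, of width $Q'=Q(1+V)^2$, let $s(j_1)$ vary linearly from
0 to $v_2$. With $\zeta$ built from $\xi''$, set
\[
\Xi_j=e^{i\theta_2(j_1)}\zeta_j\big(0,s(j_1)\big),\qquad
\theta_2'=-2\pi s+\omega/Q',\qquad\theta_2(Q)=0 .
\]
Choose $\omega\in[0,2\pi)$ so that the field matches $\xi'$ at the far edge.
Freezing $s$ at its value at $x$, and dropping $\omega$, gives a ground state
with $d_x\le C(1+V)/Q'$. This strip therefore costs
$O(\ell(1+V)^2/Q')=O(\ell/Q)$. Outside the strips the same bounds hold with an
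additional summable power of the distance. Take $Q$ large. $\square$
\medskip

By Eq.~(\ref{quad}), a sharp junction between any two ground states costs at
most $C$ per unit length.

Now group the cells into \emph{blocks} of side $R$. Assign to each block $b$ one
of a family of periodic fields, $\phi^{i(b)}$, and let $X$ be the resulting
patchwork. A side shared by blocks with $i(b)\ne i(b')$ is a \emph{cut}. Its
\emph{strip} consists of the cells within $W$ of it and more than $W$ from both
of its ends. Fix a target sign, and let $n_b$ count the cells of $b$ where the
spin of $\phi^{i(b)}$ has the other sign.

\medskip\noindent
\textbf{Lemma 3.} \emph{For every $\delta\in(0,1)$ there are $W,R,\delta_1>0$
and $C_\delta\ge1$ such that, for small $\|u\|$, new values can be prescribed on
the strips with the following property. If $Y=X$ off the strips, and $Y$ is
within $\delta_1$ of the new values on them, then}
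\begin{align}
H(Y)&\le\sum_b\sum_{x\in b}(e_x+u_x)(\phi^{i(b)})
+C\sum_{\rm cuts}\big(c(b)+c(b')\big),\label{glue}\\
c(b)&=\delta R+n_b/R+C_\delta\sum_{x\in b}\bar e_x(\phi^{i(b)}).\nonumber
\end{align}

\emph{Proof.} Take $W\ge1/\delta$ from Lemma 2. We then choose $\rho\gg W$ and
$\delta_1$, and afterwards $R\gg\rho$. Call $b$ \emph{calm} if
$\sum_{x\in b}\bar e_x\le e_*$. By (C) we can fix $e_*$ so that the field of a
calm block is within $\delta_1$ of a ground state on $b$ and its neighbors, and
its spins on $b$ all have the sign of that ground state. The ground state can
be taken from a finite net, so all choices are measurable. On a cut between
two calm blocks of the target sign, prescribe the seam of Lemma 2. On all other
strips keep $X$.

Let $K$ be the set of cells touching a cut. For $z\in K$ evaluate $\bar e_z$ in
the field assigned to its block, and put
\[
\Theta_x=\sup_{z\in K}\frac{1+\bar e_z}{[x-z]^5},\qquad
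\sum_x\Theta_x\le C\sum_{z\in K}(1+\bar e_z)\equiv C{\cal K}.
\]
Let $t={\rm dist}(x,K)$. Every cell $y$ has a cell $z\in K$ with the same
assigned field within distance $|x-y|+t+1$. So Eq.~(\ref{apr}) gives
$\nu_x^4\le C[t]^{10}\Theta_x$, both for $Y$ and for the field assigned to $x$.
There are three kinds of cells.

(i) If $t\ge2W$, these two fields agree within distance $t/3$ of $x$. By
Eq.~(\ref{lip}) their energies $e_x$ differ by at most
$Ct^{-25}t^{10}\Theta_x$. The total is at most $C\delta{\cal K}$.

(ii) Suppose $t<2W$, that $x$ is at least $\rho$ from all block corners, and
that the nearby cut joins two calm blocks. Within distance $\rho/2$ of $x$ the
field $Y$ is $2\delta_1$-close to a seam or to a sharp junction of two ground
states. Replacing $Y$ by this ideal field costs in total
$C_W(\delta_1+1/\rho){\cal K}$, which is at most $\delta{\cal K}$ for suitable
$\rho$ and $\delta_1$. A seam costs at most $\delta R$. A sharp junction costs
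at most $CR$, and occurs only if $n_b$ or $n_{b'}$ equals $R^2$.

(iii) For the remaining cells,
$e_x(Y)\le C_W\Theta_x\le C_W(1+\sum_{z\in K}[x-z]^{-5}\bar e_z)$. There are
$O(\rho^2)$ of them per cut near the corners, and we take
$R\ge C_W\rho^2/\delta$. There are $O(WR)$ more for each cut that touches a
block which is not calm. These, and the sum over $z$, are paid for by the last
term of $c(b)$.

In (ii) and (iii) the old energies are nonnegative and may be added to the right
side. The terms $u_x$ change in total by at most $C_W\|u\|{\cal K}$. Each cut
contributes at most $2R$ cells to $K$, so Eq.~(\ref{glue}) follows. $\square$
\medskip

We turn to the domain walls. A \emph{contour} $\gamma$ is a connected component
of the set of bonds separating opposite spins, and $|\gamma|$ is its number of
bonds. We shall fix, in this order, $\eta\le1/4$, then $\delta$ (and with it
$R$), and then a multiple $D_0$ of $R$. None depends on $\tau$, $u$ or $L$. We
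take $L$ to be a multiple of $L_0=4R$.

For $n=2^kD_0\le L/32$, let $\Gamma=\Gamma_n$ be the smallest family of contours
with two properties. It contains every contour of diameter at least $n$, and it
contains every contour $\gamma$ lying within distance ${\rm diam}\,\gamma/\eta$
of one of its members. Write $|\Gamma|$ for its total length. Each contour
outside $\Gamma$ is contractible and encloses at most
$({\rm diam}\,\gamma)^2$ cells. Flipping the interiors of these contours one
after another gives spins $\sigma'$ whose walls are exactly $\Gamma$. Let
$\iota_n=\Pr(\sigma_x\ne\sigma'_x)$.

\medskip\noindent
\textbf{Lemma 4.} \emph{The constants can be chosen so that, for $\vartheta$
small enough independently of $n$, the bound $\iota_n\le\delta/8$ implies
$\langle|\Gamma_n|\rangle\le C\tau(1+\Omega e^{-n})$.}

\emph{Proof.} Attach each added contour by a shortest path to the member that
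caused its inclusion. This splits $\Gamma$ into groups. A group of length
$\ell$ has $\ell\ge n$ and lies in a connected set of at most $C\ell/\eta$
bonds. There are at most $\Omega e^{C\ell/\eta}$ possible groups of length
$\ell$. So $\sum_\Gamma e^{-\mu|\Gamma|}\le\exp(\Omega e^{-n})$ for a constant
$\mu=\mu(\eta)$, and Gibbs' inequality gives
\begin{equation}
S(\sigma')\le\ln2+\mu\langle|\Gamma|\rangle+\Omega e^{-n}.
\label{ent}
\end{equation}

We next choose the width of the band to be discarded. Let ${\cal E}(t)$ be the
mean of the sum of $e_y$ over cells within distance $t$ of $\Gamma$. Let $D$
maximize ${\cal E}(D)/D^2$ among the multiples of $R$ not less than $D_0$, and
put $G={\cal E}(D)$. Then ${\cal E}(t)\le4G\max(t,D_0)^2/D^2$ for all $t$. For
any set $Z$ of cells,
$\sum_{x\in Z}\bar e_x\le C\sum_ye_y[{\rm dist}(y,Z)]^{-3}$. Let ${\cal N}$ be
the set of cells within $6D$ of $\Gamma$. Summing over dyadic distances and
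using Eq.~(\ref{wall}), we find
\begin{equation}
\langle|\Gamma|\rangle\le CG\frac{D_0^2}{D^2},\qquad
\Big\langle\sum_{x\in{\cal N}}\bar e_x\Big\rangle\le CG,\qquad
\langle|{\cal N}|\rangle\le\frac{CD_0}{\eta}G .
\label{band}
\end{equation}
The last bound follows from the first, since the $6D$-neighborhood of a group
of length $\ell\ge D_0$ has area at most $C\ell D^2/(\eta D_0)$.

Consider a cell within $3D$ of $\Gamma$ with $\sigma_x\ne\sigma'_x$. It lies
inside a contour $\gamma\notin\Gamma$, and
${\rm diam}\,\gamma<\eta(3D+{\rm diam}\,\gamma)$. Thus
${\rm diam}\,\gamma\le4\eta D$. This contour stays within $4D$ of $\Gamma$ and
encloses at most $4\eta D|\gamma|$ cells. By Eqs.~(\ref{wall}) and (\ref{band}),
the mean number of such cells is at most $C\eta DG$.

For $D/R\le l<2D/R$, let $B_l$ be the union of the blocks that come within $lR$
of $\Gamma$. Its \emph{rim} consists of the other blocks that share a side with
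it. The rims for different $l$ are disjoint and lie within $3D$ of $\Gamma$. On
each block outside $B_l$ the spin $\sigma'$ is constant, and we use it as the
target sign in $c(b)$. Averaging over the $D/R$ values of $l$, we find one for
which
\begin{equation}
{\cal C}\equiv\Big\langle\sum_{b\in{\rm rim}}c(b)\Big\rangle
\le C\Big(\frac\delta\eta+\eta+\frac{C_\delta R}{D_0}\Big)G .
\label{rim}
\end{equation}
Both $D$ and $l$ are nonrandom. Write $B=B_l$, and let $U^\pm$ be the part of
its complement where $\sigma'=\pm1$. Every block has the same probability $p$
of lying in $U^+$, and by rotational symmetry this is also its probability of
lying in $U^-$. We have $(1-2p)\Omega=\langle|B|\rangle$ and
$G\le\Omega\langle e_x\rangle$. So Eqs.~(\ref{small}) and (\ref{band}) give
$p\ge1/4$ for small $\vartheta$.

Now let $U$ be one of $U^\pm$. Draw independent samples
$\phi^1,\phi^2,\ldots$ from the Gibbs distribution, with corresponding sets
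$U_1,U_2,\ldots$. Assign to each block the first sample $i$ for which it lies
in $U_i$. This is a version of Matheron's dead-leaves
construction~\cite{mat}. The probability that a given block is still
unassigned at step $i$ is $(1-p)^{i-1}$, and that event is independent of
$\phi^i$. The first term of Eq.~(\ref{glue}) therefore has mean
$p^{-1}\langle\sum_{x\in U}(e_x+u_x)\rangle$.

The entropy of the patchwork is estimated as in Shearer's
inequality~\cite{shearer}. Order the cells, and for $x\in U$ let $s_x(\sigma')$
be the entropy of $\phi_x$ given $\sigma'$ and the earlier cells of $U$.
Conditioning on fewer cells increases entropy, so the field on any subset of
$U$ has entropy at least the sum of the $s_x$ over that subset. Let ${\cal U}$
denote the spins $\sigma'$ of all the samples. Given ${\cal U}$ the samples
remain independent, so
\begin{equation}
S(X|{\cal U})\ge\sum_{i\ge1}(1-p)^{i-1}\Big\langle\sum_{x\in U}s_x\Big\rangle
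=p^{-1}S(\phi_U|\sigma').
\label{shear}
\end{equation}

At a cut with $i(b)<i(b')$, the block $b$ lies in the rim of its own sample. The
field assigned to $b'$ is a fresh sample, conditioned only on $b'\in U$. Its
mean cost is at most
\[
\delta R+4\big(R\iota_n+C_\delta R^2\langle\bar e_x\rangle\big)
\le2\delta R\le2c(b)
\]
for small $\vartheta$. The sum over cuts in Eq.~(\ref{glue}) thus has mean at
most $12{\cal C}/p$.

Form $Y$ by Lemma 3, adding independent uniform noise of size $\delta_1$ on the
strips. The strips are determined by ${\cal U}$. Given ${\cal U}$, discarding
the old value in a strip cell loses at most $C\langle1+\bar e_x\rangle$ of
entropy, and the noise contributes at least $-C\ln(2/\delta_1)$. For small
$\tau$, these losses multiplied by $\tau$ are bounded by the mean of the sum
over cuts. Using $Y$ as a trial state, with $S(Y)\ge S(Y|{\cal U})$, we obtain
\begin{equation}
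pF\le\Big\langle\sum_{x\in U^\pm}(e_x+u_x)\Big\rangle
-\tau S(\phi_{U^\pm}|\sigma')+C{\cal C}.
\label{key}
\end{equation}

Add the two inequalities (\ref{key}). Use $F=\langle H\rangle-\tau S(\phi)$ and
\[
S(\phi)\le S(\sigma')+S(\phi_{U^+}|\sigma')+S(\phi_{U^-}|\sigma')
+S(\phi_B|\sigma').
\]
The bulk energies and entropies cancel exactly, which leaves
\[
G\le\Big\langle\sum_{x\in B}e_x\Big\rangle
\le\frac F\Omega\langle|B|\rangle
+C(\tau+\|u\|)\Big\langle\sum_{x\in B}(1+\bar e_x)\Big\rangle
+C{\cal C}+\tau S(\sigma').
\]
By Eq.~(\ref{rim}) we can choose $\eta$, then $\delta$, then $D_0$ so that
$C{\cal C}\le G/4$. By Eqs.~(\ref{small}) and (\ref{band}), the first two terms
on the right are at most $C\vartheta D_0G/\eta\le G/4$ for small $\vartheta$.
Hence $\langle|\Gamma|\rangle\le CG\le2C\tau S(\sigma')$. For small $\tau\mu$,
Eq.~(\ref{ent}) completes the proof. $\square$
\medskip

The hypothesis of Lemma 4 now follows by induction on $n$. Contours of diameter
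below $D_0$ enclose a mean area fraction at most $CD_0\vartheta$, by
Eqs.~(\ref{wall}) and (\ref{small}). Those with diameter in $[n',2n')$ belong
to $\Gamma_{n'}$. If the conclusion of the lemma holds for all $n'=2^kD_0<n$,
then
\[
\iota_n\le CD_0\vartheta+\sum_{n'<n}2n'\,C\tau\big(\Omega^{-1}+e^{-n'}\big)
\le CD_0\vartheta\le\delta/8 .
\]
So the conclusion holds for every allowed $n$. The largest one exceeds $L/64$,
and for it $\Pr(\Gamma\ne\emptyset)\le\langle|\Gamma|\rangle/n\to0$ as
$L\to\infty$. With probability tending to one, $\sigma'$ is then a constant
$\pm1$. It agrees with $\sigma$ outside a mean fraction $CD_0\vartheta$ of the
sample.

Finally, $M$ is the mean over $x$ of the average of $m_y$ over a square of fixed
size centered at $x$. By (C), we can choose the size and $e_*$ so that this
average is within $\epsilon/2$ of $\sigma_x$ whenever $\bar e_x\le e_*$. The
other cells contribute at most a constant times
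$(1+1/e_*)\langle\bar e_x\rangle$, by Eqs.~(\ref{lip}) and (\ref{apr}). Taking
$\vartheta$ small proves (a).

For (b), the energy is $\int|\Psi|^2$ plus an even convex function of $\Psi$,
because the kernels in Eq.~(\ref{rep}) are nonnegative. The inequalities of
Brascamp and Lieb~\cite{bl} then bound the variance of $M$ by
$(\tau/2)\langle|\nabla M|^2\rangle$. They also bound the moments of $\Psi(r)$
by their Gaussian values, so $\langle|\Psi(r)|^6\rangle\le C\tau^3$. The kernel
bound, with the H\"older and Young inequalities, gives
$|\nabla M|^2\le CN^{-2}\int|\Psi|^6$. Since $\langle M\rangle=0$, we obtain
$\langle M^2\rangle\le C\tau^4/N$. This completes the proof of the theorem.

The ordered phase appears as a singularity of the free energy. Take
$\epsilon=1/4$. For large $L$, each of the events $M\ge1/2$ and $M\le-1/2$ has
probability at least $1/5$. Adding $-\lambda NM$ to the energy, with $\lambda$
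small, therefore lowers the free energy per vortex by at least
$|\lambda|/2-O(1/N)$. Every thermodynamic limit of the free energy has a cusp at
$\lambda=0$. The low-temperature part of the temperature axis is thus a line of
first-order transitions in $\lambda$, where two orientations of the vortex
array coexist.

The theorem establishes, for weakly anisotropic films of unlimited size, that
the vortex fluid does not remain disordered down to zero temperature. As in the
interpretation of the simulations in Ref.~\cite{hm}, the order resides in the
spatial correlations of the superfluid density; the proof never requires phase
coherence. We have not determined whether the thermal transition has a latent
heat, or whether translational order is quasi-long-ranged. The threshold
$\tau_0$ is not explicit and is not shown to stay positive as $w\to0$. At $w=0$
the lattice can change its orientation through low-angle grain boundaries of
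arbitrarily small tension, and Eq.~(\ref{wall}) is lost. The exactly isotropic
film therefore requires a further argument.

\end{document}
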